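# Sharp spectral gap and volume growth bounds under non-negative entropic curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamtue, Liu, Münch and Peyerimhoff proved that a $d$-regular graph $X$ with non-negative entropic curvature has spectral gap $O_d(1/\log|X|)$. We improve this to $O_d(|X|^{-2/\lfloor d/2\rfloor})$, which is the optimal order for every $d$. We also prove the optimal volume bound $|B(o,r)|=O_d(r^{\lfloor d/2\rfloor})$. For simple random walks of bounded degree with curvature at least $K>0$, we improve their diameter bound from $O(1/K)$ to $O(\sqrt{K^{-1}\log(2+1/K)})$.

## 1. Introduction

### Setting

Let $Q$ be an irreducible Markov kernel on a finite or countable set $X$, $|X|\ge2$, reversible with respect to a positive measure $m$. Write $x\sim y$ if $x\ne y$ and $Q(x,y)>0$. We assume throughout that, for some $q>0$ and some integer $d\ge2$,
$$Q(x,y)\ge q\quad(x\sim y),\qquad \deg(x)\le d,\qquad\text{and we put } n:=\lfloor d/2\rfloor .$$
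Set $\Delta=Q-I$, $P_t=e^{t\Delta}$, $\nabla_{xy}f=f(y)-f(x)$ and $\Gamma(f,g)(x)=\frac12\sum_yQ(x,y)\nabla_{xy}f\,\nabla_{xy}g$. For finite $X$, let $\pi$ be the stationary probability and $\lambda_1$ the smallest positive eigenvalue of $-\Delta$.

As in [KLMP], a *mean* is a continuous, symmetric, monotone, 1-homogeneous function $\theta$ on $[0,\infty)^2$ that is smooth in the interior and has $\theta(1,1)=1$. We always assume $\theta(r,s)\le\theta_a(r,s):=(r+s)/2$. Note that $\theta(r,s)\ge\min(r,s)$. For $\rho:X\to(0,\infty)$ put
$$\Gamma_\rho(f,g)(x)=\sum_yQ(x,y)\,\partial_1\theta(\rho(x),\rho(y))\,\nabla_{xy}f\,\nabla_{xy}g,$$
$$\mathsf b(\rho,f)=\tfrac12\Delta\rho\;\Gamma_\rho f-\rho\,\Gamma_\rho(f,\Delta f),\qquad \mathcal B_\rho(f)=\sum_xm(x)\,\mathsf b(\rho,f)(x).$$
Here $\Gamma_\rho f=\Gamma_\rho(f,f)$, and likewise for $\Gamma$.

The chain satisfies $CD_\theta(0,\infty)$ if $\mathcal B_\rho(f)\ge0$ for all $\rho>0$ and all finitely supported $f$. For finite $X$ this is the definition in [KLMP]. For the logarithmic mean it is non-negative entropic curvature in the sense of Erbar and Maas [EM]. For $\theta_a$ it is the Bakry–Émery condition.

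### Previous results

For entropic curvature, the best upper bound on the gap that I know is that of [KLMP], which builds on [S1, MS]. If the simple random walk on a $d$-regular graph with $|X|\ge4d$ has non-negative entropic curvature, then the second adjacency eigenvalue satisfies
$$d-\mu_2\le\frac{4000\,d^4\log d}{\log(|X|/4)}.\tag{1}$$

More is known for other curvature notions.

* For Ollivier curvature, polynomial volume growth is proved in [BHM] for transitive graphs and in [BCH, DLZ2] in general.
* For Bakry–Émery curvature, Guo, Huang and Huang [GHH] proved volume doubling. Ding, Liu and Zhou [DLZ1] then obtained the sharp growth exponent $\lfloor d/2\rfloor$ when $\sup m/\inf m$ is bounded.

Non-negative entropic curvature is not known to imply either condition; see [KLMP2] for examples where the notions differ. The proofs in [GHH, DLZ1] rely on the pointwise inequality $\Gamma_2\ge0$. Entropic curvature supplies only an integrated inequality, which is nonlinear in $\rho$.

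### New results

**Theorem 1.** Let $X$ be finite and satisfy $CD_\theta(0,\infty)$, and let $H(\pi)=-\sum_x\pi(x)\log\pi(x)$. Then
$$\lambda_1\le C\,e^{-2H(\pi)/n}\le C\,\pi_{\max}^{2/n},\qquad C=C(d,q,\theta).$$
In particular, every finite connected $d$-regular graph with non-negative entropic curvature satisfies
$$d-\mu_2\le C_d\,|X|^{-2/\lfloor d/2\rfloor}.$$

**Theorem 2.** Let $X$ be finite or infinite, satisfy $CD_\theta(0,\infty)$, and have $\sup m\le\kappa\inf m$. Then
$$|B(o,r)|\le C(d,q,\theta,\kappa)\,r^{\lfloor d/2\rfloor}\qquad\text{for all }o\in X,\ r\ge1 .$$

For entropic curvature both exponents are optimal for every $d$. Take $(\mathbb Z/L\mathbb Z)^n$ with $L\ge4$, multiplied by a single edge if $d$ is odd. These $d$-regular graphs have non-negative entropic curvature, because cycles and the two-point space do and the condition tensorises [EM, §§5–6]. They have $|X|\asymp L^n$, diameter $\asymp L$ and $d-\mu_2\asymp L^{-2}$.

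**Corollary 3.** If a finite chain with $\pi_{\max}\le\kappa\pi_{\min}$ has entropic curvature at least $K>0$, then its graph diameter is at most $C(d,q,\kappa)\sqrt{K^{-1}\log(2+1/K)}$.

Under these hypotheses [KLMP] gives $O(1/K)$.

The constant in Theorem 1 is not computed. The following explicit bound has a weaker exponent, but it improves (1) for all $d$ and $|X|$.

**Proposition 4.** Let $N_d=\frac d4(2+\log 2d)$. Every finite connected $d$-regular graph with non-negative entropic curvature satisfies
$$d-\mu_2\le110\,d\,|X|^{-1/N_d}\log|X|\le \frac{60\,d\,N_d^2}{\log|X|}.$$

For $\theta=\theta_a$, Theorem 2 is due to [DLZ1], and the new feature of Theorem 1 is that it needs no bound on $\pi_{\max}/\pi_{\min}$. For entropic curvature both theorems are, to my knowledge, new even with an unspecified exponent. I do not prove volume doubling, and I do not claim that Corollary 3 is sharp.

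### Method

As in [DLZ1], a bound of half the degree on a dimension leads to a sharp logarithmic entropy bound. We obtain the dimension bound without doubling or a parabolic Harnack inequality.

We embed $X$ in Hilbert space by the square root of a smoothed heat kernel and show that the embedding is almost harmonic (§3). Perturbing $\rho$ in the inequality $\mathcal B_\rho\ge0$ then shows that the third moments of the edge vectors almost vanish at a typical vertex (§4). This forces those vectors to lie near an $n$-dimensional subspace (§5).

## 2. Linear estimates and entropy

The letters $C,c$ denote positive constants that depend only on $d,q,\theta$ and may change from line to line. The pairing $\langle\cdot,\cdot\rangle$ and the norm $\|\cdot\|_1$ refer to $m$. A *density* is a function $\rho\ge0$ with $\|\rho\|_1=1$. With $w_{xy}=m(x)Q(x,y)$ and sums over unoriented edges, put
$$\|\nabla\rho\|_1=\sum_{\{x,y\}}w_{xy}|\nabla_{xy}\rho|,\qquad \mathcal A_\rho(f)=\sum_{\{x,y\}}w_{xy}\,\theta(\rho(x),\rho(y))(\nabla_{xy}f)^2 .$$
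Then $\|\Delta\rho\|_1\le2\|\nabla\rho\|_1$ and $\mathcal A_\rho(f)\le\langle\rho,\Gamma f\rangle$.

Call $\rho>0$ *$A$-tame* if $\rho(y)\le A\rho(x)$ whenever $x\sim y$. This implies $Q\rho\le A\rho$. The latter inequality is preserved by $P_t$ and implies $(A/q)$-tameness. For tame $\rho$, the form $\mathcal B_\rho$ is bounded on $\ell^2(\rho m)$, so it is non-negative on that whole space.

We smooth with the resolvent, a device used for a different purpose in [GHH]:
$$R=(I-\Delta)^{-1}=\sum_{j\ge0}2^{-j-1}Q^j,\qquad K_t=P_tR,\qquad k_t(x,z)=\frac{K_t(x,z)}{m(z)}=k_t(z,x).$$
For bounded non-zero $f\ge0$ we have $QK_tf\le2K_tf$, so $K_tf$ is $(2/q)$-tame. In particular $K_t(\cdot,z)$ and $k_t(o,\cdot)$ are $(2/q)$-tame.

Parts (a) and (b) of the next lemma are essentially contained in [EF, KLMP].

**Lemma 5.** Let $f$ be bounded. Let $\rho\ge0$ be either finitely supported, or tame with $\|\rho\|_1<\infty$.

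(a) $\mathcal A_\rho(P_tf)\le\langle\rho,P_t\Gamma f\rangle$. If $\rho$ is $A$-tame, then $\langle\rho,\Gamma P_tf\rangle\le A\langle\rho,P_t\Gamma f\rangle$.

(b) $2t\,\mathcal A_\rho(P_tf)\le\langle\rho,P_tf^2\rangle$, and the same holds with $K_t$ in place of $P_t$.

(c) For $x\sim y$,
$$(\nabla_{xy}P_tf)^2\le \frac Ct\|f\|_\infty^2,\qquad(\nabla_{xy}K_tf)^2\le\frac CtK_tf^2(x),\qquad(\nabla_{xy}\Delta K_tf)^2\le\frac C{t^2}K_tf^2(x).$$

(d) $\operatorname{Var}_{K_t(o,\cdot)}f\le C(1+t)K_t\Gamma f(o)$. This also holds for Lipschitz $f$.

*Proof.* (a) For tame $\rho$, the functions $P_s\rho$, $0\le s\le t$, are uniformly tame and dominated by a multiple of $\rho$. Termwise differentiation gives
$$\partial_s\mathcal A_{P_s\rho}(P_{t-s}f)=2\mathcal B_{P_s\rho}(P_{t-s}f)\ge0.$$
Now use $\min\le\theta\le\theta_a$. For finitely supported $\rho$, add $\varepsilon k_0(o,\cdot)$ and let $\varepsilon\downarrow0$.

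(b) By (a),
$$\langle\rho,P_tf^2-(P_tf)^2\rangle=2\int_0^t\langle\rho,P_s\Gamma P_{t-s}f\rangle\,ds\ge2t\,\mathcal A_\rho(P_tf).$$
For $K_t$, apply this to $Rf$ and use $(Rf)^2\le Rf^2$.

(c) Taking $\rho=1_x+1_y$ in (b) gives
$$2qt\,(\nabla_{xy}P_tf)^2\le P_tf^2(x)+P_tf^2(y),\tag{2}$$
and likewise for $K_t$. With tameness, this proves the first two bounds. The second gives $(\Delta K_{t/2}f)^2\le Ct^{-1}K_{t/2}f^2$. The third follows by applying (2) at time $t/2$ to $\Delta K_{t/2}f$.

(d) Let $F=P_tf-P_tf(o)$. The variance equals
$$2\int_0^t\langle k_s(o,\cdot),\Gamma P_{t-s}f\rangle\,ds+\operatorname{Var}_{R(o,\cdot)}F.$$
By (a), the first term is at most $CtK_t\Gamma f(o)$. Since $R=I+R\Delta$, $F(o)=0$ and $(\Delta F)^2\le2\Gamma F$,
$$RF^2(o)=R(2F\Delta F+2\Gamma F)(o)\le\tfrac12RF^2(o)+6R\Gamma F(o).$$
So the second term is at most $12R\Gamma F(o)\le CK_t\Gamma f(o)$, again by (a). Lipschitz functions are handled by truncation. ∎

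Let $\Psi(a,b)=a\log(a/b)-a+b$, so that $(\sqrt a-\sqrt b)^2\le\Psi(a,b)\le(a-b)^2/b$. Define
$$h_t(x)=-\sum_zK_t(x,z)\log K_t(x,z),\qquad g_t(x)=\sum_yQ(x,y)\sum_z\Psi\big(K_t(y,z),K_t(x,z)\big).$$
Lemma 5(c) and duality for $t\ge1$, and tameness for $t\le1$, give for $x\sim y$
$$\sum_z\frac{(K_t(y,z)-K_t(x,z))^2}{K_t(x,z)}\le\frac C{1+t},\qquad\text{hence}\quad 0\le g_t\le\frac C{1+t}.\tag{3}$$

Applying $\partial_t-\Delta$ to the $z$-th summand of $h_t$ gives the $z$-th summand of $g_t$. (Compare the evolution of the pointed Nash entropy in [B].) Duhamel's formula, summed over $z$, yields
$$h_\tau=P_\tau h_0+\int_0^\tau P_{\tau-t}\,g_t\,dt .\tag{4}$$
The kernel $R$ makes a geometric number of steps, with mean $1$ and entropy $\log4$. Therefore $h_0\le\log(4(d+1))$, and $h_\tau\le C\log(2+\tau)$.

We also use the entropy relative to $m$ and the Fisher information. With $k=k_t(o,\cdot)$, put
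$$S_t(o)=-\langle k,\log k\rangle=h_t(o)+K_t(\log m)(o),\qquad I_t(o)=\sum_{\{x,y\}}w_{xy}\nabla_{xy}k\,\nabla_{xy}\log k .$$
Then $\partial_tS_t=I_t\ge0$. Termwise differentiation is justified because $|\partial_tk_t|\le k_t$, the function $\log k_0(o,\cdot)$ is Lipschitz, and $R(o,\cdot)$ has a finite first moment.

Cauchy–Schwarz gives the first bound below. Lemma 5(d) and tameness give the second, which is a varentropy estimate in the spirit of [S2]:
$$\|\nabla k\|_1^2\le I_t(o)\quad(t\ge0),\qquad \operatorname{Var}_{K_t(o,\cdot)}(\log k)\le Ct\,I_t(o)\quad(t\ge1).\tag{5}$$

## 3. The heat kernel embedding

We first derive a weak reverse logarithmic Sobolev inequality from Lemma 5(a). The interpolation is a variant of the one used for log-Harnack inequalities [RW].

**Lemma 6.** There is $\gamma\in(0,1]$, depending only on $d,q,\theta$, such that for $t\ge1$, $x\sim y$ and $0<\inf f\le\sup f<\infty$,
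$$(\nabla_{xy}\log K_tf)^2\le Ct^{-\gamma}\,\Omega,\qquad \Omega:=\log\frac{\sup f}{\inf f}.$$

*Proof.* For $0\le s\le t$ put
$$\sigma_0=\tfrac23\sum_{j\ge0}3^{-j}\,\frac{Q^j(x,\cdot)}{m},\qquad\sigma_s=P_s\sigma_0,\qquad u_s=K_{t-s}f,\qquad\nu_s=\sigma_su_s .$$
The functions $\sigma_s$, $u_s$, $\nu_s$ are tame with constants $3/q$, $2/q$, $6/q^2$. The mass $\|\nu_s\|_1$ does not depend on $s$, and we scale $f$ so that it equals $1$. Since $Q^ju_0\le2^ju_0$, this forces $u_0(x)\ge1/2$.

Let $D(s)=\langle\nu_s,\log u_s\rangle-\langle\nu_0,\log u_0\rangle$. Then $D(t)\le\Omega$ and
$$D'(s)=\sum_{z,z'}\sigma_s(z)\,w_{zz'}\Psi(u_s(z'),u_s(z))\ge c\,\langle\sigma_s,\Gamma u_s/u_s\rangle\ge0 .$$
For $r\le s$ put
$$F=P_{s-r}\log u_s,\qquad\Phi(r,s)=\langle\nu_r,F\rangle,\qquad W=\langle\nu_r,P_{s-r}\Gamma\log u_s\rangle .$$
Tameness gives $\Delta u_s/u_s-\Delta\log u_s\ge c\,\Gamma\log u_s$, so $\partial_s\Phi\le-cW$. By Cauchy–Schwarz and Lemma 5(a),
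$$\partial_r\Phi=2\langle\sigma_r,\Gamma(u_r,F)\rangle\le2\langle\sigma_r,\Gamma u_r/u_r\rangle^{1/2}\langle\nu_r,\Gamma F\rangle^{1/2}\le C\sqrt{D'(r)\,W}.$$

Fix $\tau\in(0,t]$ and follow the curve $r(s)=s^2/\tau$, $0\le s\le\tau$. Along it,
$$\frac d{ds}\Phi\le Cr'\sqrt{D'(r)W}-cW\le C(r')^2D'(r).$$
Since $\Phi(\tau,\tau)-\Phi(0,0)=D(\tau)$, integration gives, for some $C_0\ge2$,
$$D(\tau)\le C_0\int_0^\tau\sqrt{r/\tau}\;D'(r)\,dr .$$
Splitting the integral at $\tau'=\tau/(2C_0)^2$ gives $D(\tau)\le\frac12D(\tau')+C_0(D(\tau)-D(\tau'))$, that is,
$$D(\tau')\le\frac{C_0-1}{C_0-1/2}\,D(\tau).$$
By iteration and monotonicity, $D(1)\le Ct^{-\gamma}\Omega$.

Finally, $P_1u_1=u_0$ implies
$$D(1)=\sum_{z,z'}\sigma_0(z)m(z)P_1(z,z')\,\Psi(u_1(z'),u_0(z)).$$
The terms $(z,z')=(x,x)$ and $(y,x)$ have weights at least $c$. Hence $(\sqrt{u_0(y)}-\sqrt{u_0(x)})^2\le CD(1)$. As $u_0(x),u_0(y)\ge c$, the lemma follows. ∎

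Let $\mathcal H=\ell^2(X)$ with counting measure. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $\mathcal H$ and of its tensor powers. For fixed $t$ define
$$U(x)=\sqrt{8t\,K_t(x,\cdot)}\in\mathcal H,$$
$$M(x)=\tfrac12\sum_yQ(x,y)(\nabla_{xy}U)^{\otimes2},\qquad T(x)=\sum_yQ(x,y)(\nabla_{xy}U)^{\otimes3}.$$
We also regard $M(x)$ as a positive operator on $\mathcal H$.

**Lemma 7.** There are constants $\alpha\in(0,\frac1{10}]$ and $t_0$ such that the following hold for $t\ge t_0$.

(a) $\|\nabla_{xy}U\|\le C$ and $\|\nabla_{xy}\Delta U\|\le Ct^{-\alpha}$ for $x\sim y$.

(b) $2t\,g_t\le\operatorname{tr}M+Ct^{-\alpha}$.

(c) If a density $\sigma$ has mass $\omega$ outside some ball $B(o,t^\alpha-1)$, then
$$\Big\|\sum_x\sigma(x)m(x)M(x)\Big\|_{\rm op}\le1+C\big(t^{-\alpha}+\omega+\|\nabla\sigma\|_1\big).$$

*Proof.* The bound $\|\nabla_{xy}U\|\le C$ follows from (3). Put $\alpha=\gamma/10$, $\eta=t^{-2\alpha}$ and $\delta=\exp(-t^{5\alpha})$. For $x\sim y$ let
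$$Z_{xy}=\{z:K_t(y,z)>(1+\eta)K_t(x,z)\}.$$
Lemma 6 bounds $|\nabla_{xy}\log K_t(1_{Z_{xy}}+\delta)|$ by $Ct^{-5\alpha/2}$. So for large $t$,
$$(1+\eta)K_t(x,Z_{xy})+\delta\le K_t(y,Z_{xy})+\delta\le(1+\eta/2)\big(K_t(x,Z_{xy})+\delta\big),$$
which gives $K_t(x,Z_{xy})\le\delta$.

Fix $o$ and let $B=B(o,t^\alpha)$. Let $Z$ be the union of the sets $Z_{xy}$ over ordered pairs of neighbours in $B$. By tameness and the degree bound, for large $t$ and all $x\in B$,
$$K_t(x,Z)\le e^{Ct^\alpha}\delta\le t^{-2},\qquad\Big|\frac{K_t(x,z)}{K_t(o,z)}-1\Big|\le Ct^{-\alpha}\quad(z\notin Z).\tag{6}$$
For $a/b$ near $1$ we have $\Psi(a,b)\le2(1+C|a/b-1|)(\sqrt a-\sqrt b)^2$. Use this off $Z$ and tameness on $Z$. This proves (b) at $o$.

Let $v\in\mathcal H$ be a finitely supported unit vector and put $f=v1_{Z^c}/\sqrt{K_t(o,\cdot)}$. Then
$$\sqrt{2t}\,\nabla_{xy}K_tf=\sum_{z\notin Z}v_z\,(\nabla_{xy}U)_z\,\frac{\sqrt{K_t(x,z)}+\sqrt{K_t(y,z)}}{2\sqrt{K_t(o,z)}}.$$
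Hence (6) gives, for neighbours $x,y\in B$,
$$K_tf^2(x)\le1+Ct^{-\alpha},\qquad\big|\nabla_{xy}(U,v)-\sqrt{2t}\,\nabla_{xy}K_tf\big|\le Ct^{-\alpha}.\tag{7}$$
With Lemma 5(c), this yields $|\nabla_{oy}\Delta(U,v)|\le Ct^{-1/2}+Ct^{-\alpha}$ for $y\sim o$. This proves (a).

For (c), let $\sigma'=\sigma1_{B(o,t^\alpha-1)}$. Since $\theta_a(r,s)-\theta(r,s)\le|r-s|/2$,
$$\sum_x\sigma(x)m(x)(M(x)v,v)=\big\langle\sigma,\Gamma[(U,v)]\big\rangle\le\mathcal A_{\sigma'}\big((U,v)\big)+C(\omega+\|\nabla\sigma\|_1).$$
By (7) and Lemma 5(b), $\mathcal A_{\sigma'}((U,v))\le2t\,\mathcal A_{\sigma'}(K_tf)+Ct^{-\alpha}\le1+Ct^{-\alpha}$. ∎

## 4. Third moments almost vanish

Fix $t\ge t_0$ and a $(2/q)$-tame density $\rho$. Put
$$\varepsilon=t^{-\alpha}+\|\nabla\rho\|_1,$$
and let $\mathbb E$ denote the average over $x$ with law $\rho m$.

**Proposition 8.** $\mathbb E\|\Delta M\|\le C\varepsilon^{1/2}$ and $\mathbb E\|T\|^2\le C\varepsilon^{1/48}$.

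*Proof.* As $\|M\|,\|T\|\le C$, we may assume that $\varepsilon$ is small. Write $|\nabla F|(x)=\max_{y\sim x}\|\nabla_{xy}F\|$.

**Step 1: Gaussian projection.** Let $(\xi_z)_{z\in X}$ be independent standard Gaussians and put $u(x)=\sum_zU(x)_z\,\xi_z$. From now on $\mathbb E$ also averages over $\xi$, independently of $x$.

Let $F$ be a random quantity attached to each vertex $x$, or to each oriented edge $(x,y)$, and let $A(x)\ge0$ be deterministic. We write $F=O(A)$ if $\|F\|_{L^p(\xi)}\le C_pA(x)$ for all $x$ and all $p<\infty$. Such bounds multiply, by Hölder's inequality. Lemma 7(a) gives
$$\nabla u=O(1),\qquad\nabla\Delta u=O(\varepsilon).$$

Put $T_u(x)=\sum_yQ(x,y)(\nabla_{xy}u)^3$. Then $\Gamma u=(M,\xi^{\otimes2})$ and $T_u=(T,\xi^{\otimes3})$. The values of $M$ and $T$ on $B(x,1)$ are symmetric tensors over a space of dimension at most $d^2+d$. For $j=2,3$, the map $A\mapsto\mathbb E_\xi|(A,\xi^{\otimes j})|$ is a norm on such tensors. By equivalence of norms,
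$$\mathbb E\|\Delta M\|\le C\,\mathbb E|\Delta\Gamma u|,\qquad\mathbb E\|\Delta T\|\le C\,\mathbb E|\Delta T_u| .\tag{8}$$

**Step 2: Approximate integration by parts.** For an antisymmetric edge function $J$, put $\operatorname{div}J(x)=\sum_yQ(x,y)J(x,y)$. If $J$ is scalar and $J=O(1)$, then
$$|\mathbb E\operatorname{div}J|=\Big|\sum_{\{x,y\}}w_{xy}\,\nabla_{xy}\rho\;\mathbb E_\xi J(x,y)\Big|\le C\varepsilon .$$
Taking $J(x,y)=F(x)G(y)-G(x)F(y)$ gives
$$|\mathbb E[F\Delta G]-\mathbb E[G\Delta F]|\le C\varepsilon\qquad\text{for }F,G=O(1).\tag{9}$$

Now let $F$ and $J$ be deterministic, Hilbert-space valued and bounded by $C$, with $J$ antisymmetric. The scalar edge function $\frac12(F(x)+F(y),J(x,y))$ gives
$$\Big|\mathbb E(F,\operatorname{div}J)+\tfrac12\mathbb E\sum_yQ(x,y)(\nabla_{xy}F,J(x,y))\Big|\le C\varepsilon.$$
Choosing $J=\nabla F$, or $F=\operatorname{div}J$, we obtain
$$\mathbb E|\nabla F|^2\le C\,\mathbb E\|\Delta F\|+C\varepsilon,\tag{10}$$
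$$\mathbb E\|F\|^2\le C\,\mathbb E|\nabla F|+C\varepsilon\qquad\text{if }F=\operatorname{div}J.\tag{11}$$
In particular, (11) with $J=\nabla U$ gives $\mathbb E\|\Delta U\|^2\le C\varepsilon$.

**Step 3: The curvature inequality.** Let $\psi:X\to[\frac12,\frac32]$ and $f$ be random functions with $\nabla f=O(1)$ and $f\in\ell^2(\rho m)$ almost surely. Then $\mathcal B_{\rho\psi}(f)\ge0$ almost surely.

The quantity $\mathsf b(\psi,f)(x)$ is a quadratic form in the edge differences of $f$ in $B(x,2)$. Its coefficients are smooth 1-homogeneous functions of the values of $\psi$ on $B(x,1)$. By tameness of $\rho$, the values of $\rho\psi/\rho(x)$ there lie in a fixed compact subset of $(0,\infty)$. Therefore
$$\mathsf b(\rho\psi,f)(x)-\rho(x)\,\mathsf b(\psi,f)(x)=O\big(|\nabla\rho|(x)\big).$$
Summing against $m$ and averaging over $\xi$ gives $\mathbb E\,\mathsf b(\psi,f)\ge-C\varepsilon$. Hence
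$$\mathbb E[\Delta\psi\;\Gamma_\psi f]\ge-C\varepsilon-C\,\mathbb E\big[|\nabla f|\,|\nabla\Delta f|\big].\tag{12}$$
The choice $f=u$ is allowed, since $\mathbb Eu^2=8t<\infty$. For this choice the right side is at least $-C\varepsilon$.

Let $\beta=\partial_2\partial_1\theta(1,1)$. It equals $1/6$ for the logarithmic mean and $0$ for $\theta_a$. By homogeneity, for $r,s\in[\frac12,\frac32]$,
$$\Big|\partial_1\theta(r,s)-\frac12-\beta\,\frac{s-r}r\Big|\le C(s-r)^2.\tag{13}$$

**Step 4: Second moments.** Take $f=u$ and $\psi=1-\sqrt\varepsilon\,\operatorname{sgn}(\Delta\Gamma u)$. Then $\Gamma_\psi u=\Gamma u+O(\sqrt\varepsilon)$, so (12) and (9) give $\sqrt\varepsilon\,\mathbb E|\Delta\Gamma u|\le C\varepsilon$. By (8), this proves the first assertion. By (10), $\mathbb E|\nabla M|\le C\varepsilon^{1/4}$.

Put
$$\eta=\varepsilon^{1/8},\qquad\zeta=\eta^2+\|\Delta U\|+|\nabla M|.$$
Then $\mathbb E\zeta\le C\eta^2$. For $y\sim x$, each of $\Delta u(x)$, $\Delta u(y)$ and $\nabla_{xy}\Gamma u$ is $O(\zeta(x))$.

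**Step 5: Third moments.** We claim that
$$\mathbb E|\Delta T_u|\le C\eta^{1/3}.\tag{14}$$
For a fixed phase $\omega$, write $\mathsf s=\sin(\eta u+\omega)$ and $\mathsf c=\cos(\eta u+\omega)$.

*Case $\beta\ne0$.* Put
$$F=\frac{\mathsf c}{1-\mathsf s^2/16},\qquad\chi=-\operatorname{sgn}\big(\beta\,\Delta(FT_u)\big),\qquad\phi=\tfrac14\mathsf s+\eta^{3/2}\chi .$$
Then $|\phi|\le\frac12$ and $\nabla\phi=O(\eta)$. Let $L\phi(x)=\sum_yQ(x,y)(\nabla_{xy}u)^2\,\nabla_{xy}\phi$. By (13),
$$\Gamma_{1\pm\phi}u=\Gamma u\pm\frac{\beta}{1\pm\phi}\,L\phi+O(\eta^2).$$
Add the inequalities (12) for $f=u$ and $\psi=1\pm\phi$. The terms containing $\Gamma u$ cancel, leaving
$$\beta\,\mathbb E\Big[\frac{\Delta\phi\;L\phi}{1-\phi^2}\Big]\ge-C\eta^3 .$$
Taylor's formula gives
$$\Delta\phi=\eta^{3/2}\Delta\chi+O(\eta^2+\eta\zeta),\qquad\frac{L\phi}{1-\phi^2}=\frac\eta4FT_u+O(\eta^{3/2}).$$
The product of these two expressions is $\frac14\eta^{5/2}FT_u\Delta\chi+O(\eta^3+\eta^2\zeta)$. Hence $\beta\,\mathbb E[FT_u\Delta\chi]\ge-C\eta^{1/2}$. By (9) and the choice of $\chi$,
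$$\mathbb E|\Delta(FT_u)|\le C\eta^{1/2}.$$
Since $\Delta(FT_u)=F\Delta T_u+O(\eta)$ and $|F|\ge|\mathsf c|$, we get $\mathbb E|\mathsf c\,\Delta T_u|\le C\eta^{1/2}$. Adding this for $\omega=0$ and $\omega=\pi/2$ proves (14).

*Case $\beta=0$.* Take $f=\mathsf s/\eta$, so that $\nabla f=O(1)$. Taylor's formula gives
$$\Delta f=\mathsf c\,\Delta u-\eta\,\mathsf s\,\Gamma u+O(\eta^2),\qquad\Gamma f=\mathsf c^2\,\Gamma u-\tfrac\eta2\,\mathsf{cs}\,T_u+O(\eta^2),$$
and $\Delta(\mathsf c^2)=O(\zeta)$. With Step 4, these imply
$$\nabla\Delta f=O(\zeta),\qquad\Delta\Gamma f=-\tfrac\eta2\,\mathsf{cs}\,\Delta T_u+O(\zeta).$$
Take $\psi=1-\eta^{2/3}\operatorname{sgn}(\Delta\Gamma f)$. Since $\beta=0$, (13) gives $\Gamma_\psi f=\Gamma f+O(\eta^{4/3})$. Then (12) and (9) give $\eta^{2/3}\,\mathbb E|\Delta\Gamma f|\le C\eta^2$. Thus $\mathbb E|\mathsf{cs}\,\Delta T_u|\le C\eta^{1/3}$. Adding this for $\omega=0$ and $\omega=\pi/4$ proves (14).

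**Step 6: Conclusion.** By (8) and (14), $\mathbb E\|\Delta T\|\le C\varepsilon^{1/24}$. By (10), $\mathbb E|\nabla T|\le C\varepsilon^{1/48}$. The tensor $T$ is the divergence of the bounded antisymmetric edge function $(\nabla U)^{\otimes3}$. So (11) gives $\mathbb E\|T\|^2\le C\varepsilon^{1/48}$. ∎

## 5. Sharp entropy production

The next lemma is a stable relative of the classical fact that a spherical 3-design in $\mathbb R^k$ has at least $2k$ points [DGS].

**Lemma 9.** At every vertex, $\operatorname{tr}M\le n\|M\|_{\rm op}+C\|T\|^{2/3}$.

*Proof.* Work in the span of the at most $d$ vectors $v_y=\nabla_{xy}U$, $y\sim x$, which we may assume is non-zero. It contains a unit vector $e$ with $|(e,v_y)|\ge c\|v_y\|$ for all $y$: for small $c=c(d)$, a uniformly random unit vector works with positive probability.

Replacing $e$ by $-e$ if necessary, at most $n$ of the vectors satisfy $(e,v_y)<0$. Let $\Pi$ be the projection onto the orthogonal complement of these vectors within the span. Then
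$$\sqrt d\,\|T\|\ge(T,e\otimes\Pi)=\sum_yQ(x,y)(e,v_y)\|\Pi v_y\|^2\ge c\sum_yQ(x,y)\|\Pi v_y\|^3 .$$
By Hölder's inequality, $\operatorname{tr}(\Pi M)\le C\|T\|^{2/3}$. The complementary projection has rank at most $n$, so it contributes at most $n\|M\|_{\rm op}$ to the trace. ∎

**Proposition 10.** For $t\ge1$ and every $(2/q)$-tame density $\rho$,
$$\langle\rho,g_t\rangle\le\frac1{2t}\Big(n+C\big(t^{-\alpha}+\|\nabla\rho\|_1\big)^{1/144}\Big).$$

*Proof.* By (3), we may assume $t\ge t_0$ and $\varepsilon\le1$, in the notation of §4. By Lemma 7(b), Proposition 8 and Lemma 9, it suffices to show that
$$\mathbb E\|M\|_{\rm op}\le1+C\varepsilon^{1/6}.\tag{15}$$

Let $s=\varepsilon^{-1/3}$ and $\sigma_o=P_s(o,\cdot)/m$. The walk makes at most $s$ jumps on average by time $s$. So Markov's inequality and Lemma 7(c) give
$$\|P_sM(o)\|_{\rm op}\le1+Cs\varepsilon+C\|\nabla\sigma_o\|_1 .$$
We average over $o$ with law $\rho m$. By reversibility and Lemma 5(c),
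$$\begin{aligned}\mathbb E\|\nabla\sigma_o\|_1&=\sum_x\sum_{y\sim x}w_{xy}\sum_o\rho(o)\big(P_s(x,o)-P_s(y,o)\big)_+\\&\le\frac C{\sqrt s}+\sum_{x,o}m(x)P_s(x,o)\,|\rho(o)-\rho(x)|\le\frac C{\sqrt s}+2s\|\nabla\rho\|_1 .\end{aligned}$$
The last step bounds the change of $\rho$ by the sum of its changes over the jumps of the walk, and uses the invariance of $m$.

Finally, $\|P_r\rho-\rho\|_1\le2r\varepsilon$, so Proposition 8 gives
$$\mathbb E\|P_sM-M\|\le\int_0^s\big\langle P_r\rho,\|\Delta M\|\big\rangle\,dr\le Cs(\varepsilon^{1/2}+s\varepsilon).$$
All error terms are at most $C\varepsilon^{1/6}$, which proves (15). ∎

## 6. Proofs of the main results

### Proof of Theorem 1

Take $m=\pi$ and $\rho=1$. Formula (4) and Proposition 10 give, for $t\ge1$,
$$H(\pi)+\pi(S_t)=\pi(h_t)\le\tfrac n2\log t+C.\tag{16}$$
Differentiating the equality and using (3) and (4), we get $\pi(I_t)=\pi(g_t)\le C/t$.

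Choose $t=\Lambda/\lambda_1$, with a constant $\Lambda\ge2$ large enough that $\pi(I_t)\le\lambda_1/2$. Then $t\ge1$, since $\lambda_1\le2$. We show that $\pi(S_t)\ge-C$.

The set $Y=\{o:I_t(o)\le\lambda_1\}$ has $\pi(Y)\ge1/2$. Fix $o\in Y$ and write $k=k_t(o,\cdot)$. The Poincaré inequality and $4(\sqrt a-\sqrt b)^2\le(a-b)\log(a/b)$ give
$$1-\pi(\sqrt k)^2\le\frac{I_t(o)}{4\lambda_1}\le\frac14.$$
On the other hand, $\pi(\sqrt k)\le\frac12+\pi(k1_{k\le4})^{1/2}$. So $\{k\le4\}$ has $K_t(o,\cdot)$-probability at least $1/8$. Under this law, $\log k$ has mean $-S_t(o)$ and, by (5), variance at most $C$. Chebyshev's inequality gives $S_t\ge-C$ on $Y$.

For $x\sim y$ we have
$$S_t(x)-S_t(y)=\sum_z\Psi\big(K_t(y,z),K_t(x,z)\big)+\nabla_{xy}K_tf,\qquad f=\log k_t(x,\cdot)+S_t(x).$$
By (3), Lemma 5(c) and (5), this implies $(\nabla_{xy}S_t)^2\le Ct^{-2}+CI_t(x)$. The Poincaré inequality then gives $\operatorname{Var}_\pi S_t\le C/(t\lambda_1)\le C$. Since $S_t\ge-C$ on $Y$, Chebyshev's inequality gives $\pi(S_t)\ge-C$.

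Now (16) yields $H(\pi)\le\frac n2\log(\Lambda/\lambda_1)+C$, which is the first inequality. The second follows from $H(\pi)\ge\log(1/\pi_{\max})$. For a $d$-regular graph, $q=1/d$, $H(\pi)=\log|X|$ and $d-\mu_2=d\lambda_1$. ∎

### Proof of Theorem 2

Constants may now also depend on $\kappa$. Normalise $m$ so that $1\le m\le\kappa$. Then $0\le h_t\le S_t\le h_t+\log\kappa$.

**The entropy bound at $o$.** Put $\varepsilon_s=\|\nabla k_s(o,\cdot)\|_1\le1$. By (5) and the crude bound on $h_\tau$ after (4),
$$\int_0^\tau\varepsilon_s^2\,ds\le S_\tau(o)-S_0(o)\le C\log(2+\tau).\tag{17}$$
Since $P_s=K_s-\Delta K_s$, the densities of $P_s(o,\cdot)$ and $K_s(o,\cdot)$ differ by at most $2\varepsilon_s$ in $\|\cdot\|_1$. So Proposition 10 and (3) give, for some $c\in(0,1)$ and all $t\ge1$,
$$P_sg_t(o)\le\frac{n+Ct^{-c}+C\varepsilon_s^c}{2t}.$$
Use this in (4) for $1\le t\le\tau/2$, and use (3) for the other values of $t$. For $\tau\ge2$ we obtain
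$$S_\tau(o)\le\tfrac n2\log\tau+C+C\int_1^{\tau/2}\varepsilon_{\tau-t}^c\,\frac{dt}t .$$
Let $L\ge1$ and average over $\tau\in[2L,4L]$. By (17) and Jensen's inequality, the average of the integral is at most
$$C\log(2L)\Big(\frac{\log(4L)}L\Big)^{c/2}\le C.$$
Since $S_t(o)$ is non-decreasing in $t$, it follows that
$$S_t(o)\le N-1\quad\text{for }t\le2L,\qquad\text{where }N:=\tfrac n2\log L+C .$$

**From entropy to volume.** On $[L,2L]$, the function $(N-S_t(o))^{-1}$ takes values in $(0,1]$ and has derivative $I_t(o)/(N-S_t(o))^2$. Hence some $t\in[L,2L]$ satisfies $L\,I_t(o)\le(N-S_t(o))^2$.

Under $K_t(o,\cdot)$, the variable $-\log k_t(o,\cdot)$ has mean $S_t(o)$. By (5), its variance is at most $C(N-S_t(o))^2$. Cantelli's inequality shows that it is less than $N$ with probability at least some $c_1>0$. So the set $A=\{z:k_t(o,z)>e^{-N}\}$ satisfies
$$K_t1_A(o)\ge c_1,\qquad m(A)\le e^N.$$
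By Lemma 5(c), $K_t1_A\ge c_1/2$ on $B(o,c_2\sqrt L)$ for some $c_2\in(0,1]$. Therefore
$$\tfrac{c_1}2\,|B(o,c_2\sqrt L)|\le\|K_t1_A\|_1=m(A)\le CL^{n/2}.$$
Take $L=(r/c_2)^2$. ∎

### Proof of Corollary 3

Let $D$ be the graph diameter. By [EF, Proposition 7.3], in the form recorded in [KLMP, §6], entropic curvature at least $K>0$ implies $KD^2\le4\log(1/\pi_{\min})$.

Theorem 2 gives $1/\pi_{\min}\le\kappa|X|\le CD^n$, so $KD^2\le C\log(2D)$. This first yields $D\le C/K$. Substituting this into the logarithm gives $KD^2\le C\log(2+1/K)$. ∎

### Proof of Proposition 4

Here $q=1/d$ and $m=\pi$ is uniform. For $x\sim y$ put $a=K_t(x,\cdot)$ and $b=K_t(y,\cdot)$. The $K_t$ version of (2), with $f=(b-a)/(a+b)$, gives
$$\sum_z\frac{(a-b)^2}{a+b}\le\frac d{2t}.$$
Tameness gives $|\log(a/b)|\le\log2d$. Together with $\frac{r+1}{r-1}\log r\le2+\log r$ for $r>1$, this shows that
$$(a-b)\log\frac ab\le(2+\log2d)\,\frac{(a-b)^2}{a+b}.$$
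Symmetrising in $x$ and $y$, we get $\pi(g_t)\le N_d/t$. Also $g_t\le\log2d$, and $h_0\le\log4d$ because $Q$ has no loops. By (4),
$$\pi(h_t)\le\log(8d^2)+N_d\log t\qquad(t\ge1).$$

Take $t=2\lambda_1^{-1}\log|X|$, which is at least $1$. By Jensen's inequality,
$$-S_t(o)\le\log\pi\big(k_t(o,\cdot)^2\big)\le\log(1+|X|e^{-2\lambda_1t})\le\log2.$$
Hence $\log|X|\le\log(16d^2)+N_d\log t$. Since $\log(16d^2)\le4N_d$, this gives $\lambda_1\le2e^4|X|^{-1/N_d}\log|X|$, and $2e^4<110$. The second inequality of the proposition follows from $s^2e^{-s/N_d}\le4e^{-2}N_d^2$ for $s\ge0$. ∎
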